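\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\exc}{\operatorname{exc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The structure of partitions of a large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe a uniformly random partition of an $n$-element set with $k$
parts and genus $g$, when $k$ and $g$ grow proportionally to $n$. The
map associated to the partition, together with the lengths of its arcs,
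converges locally to an explicit infinite random tree built from Poisson
processes. Unlike the limit of ordinary one-faced maps, this tree has
dependent degrees. We also obtain the asymptotic number of these
partitions, the limiting distribution of their part sizes, and the size
of the associated reduced and primitive partitions. The proof expresses
the relevant counts as traces in representations of the unitary group,
where Young diagrams with one long row dominate.
\end{abstract}

\maketitle

\section*{Introduction}

A partition of $\{1,\ldots,n\}$ acquires a genus when its parts are read
as increasing cycles and the resulting permutation is paired with the
cycle $(1,2,\ldots,n)$. Genus zero singles out the noncrossing
partitions of Kreweras~\cite{Kreweras}. Yip~\cite{Yip} conjectured a
formula for genus one, which Cori and Hetyei proved in~\cite{CH1}.
In~\cite{CH2} they showed that every partition reduces to one of
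finitely many \emph{primitive} partitions of the same genus, and deduced
that the generating function is algebraic in each genus. Refinements by
part sizes, tables and conjectures are due to Zuber~\cite{Zuber},
Coquereaux and Zuber~\cite{CZ} and Hock~\cite{Hock}; see also Kirillov
and Kostov~\cite{KK}. The general results in these works concern a fixed
genus. The genus may be close to $n/2$, however, and a reduction to
finitely many objects says little once the genus grows with $n$. To our
knowledge the structure of a partition in this range has not been
described.

For maps the corresponding question has been very fruitful. Angel,
Chapuy, Curien and Ray~\cite{ACCR} proved that a one-faced map whose
genus is proportional to its size converges locally to a supercritical
Galton--Watson tree conditioned to be infinite, and Budzinski and
Louf~\cite{BL} found the limit of triangulations. A partition is a
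bipartite one-faced map with an extra property: around each black
vertex, the edges come in the order in which the face visits them. This
property cannot be read from a bounded part of the map. The bijection of
Chapuy, F\'eray and Fusy~\cite{CFF}, on which~\cite{ACCR} rests,
reorders the face and gives no control over it.

Our main result, Theorem~\ref{thm:main}, gives the local limit of a
uniform partition of genus $g$ with $k$ parts whenever $k/n\to\kappa>0$,
$g/n\to\theta>0$ and $\kappa+2\theta<1$. This is the whole interior of
the possible range. To each element $i$ we attach the length of the arc
leading from $i$ to the next element of its part, measured as a fraction
of the circle. With these lengths the limit is a branching process, in
which the edges at a new vertex are obtained by cutting an interval at
the points of a Poisson process. The lengths make the degrees of
adjacent vertices dependent. One consequence is a simple picture of a
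typical part: it consists of a Poisson number of clusters scattered
uniformly on the circle, and each cluster has a geometric number of
elements. The geometric law is familiar from noncrossing partitions and
the Poisson law from unrestricted ones, and the genus determines how the
two combine. Another consequence is that the primitive partition
of~\cite{CH2} retains an explicit positive proportion of the elements.

The proof has three steps. Contracting a neighborhood in the map turns a
partition into a permutation with one cycle that need not be increasing.
We write the weighted number of such permutations as a trace in a random
representation of the unitary group. We then show that the dominant
Young diagrams have one long row, and that the operators which lengthen
and shorten this row almost commute. This yields the key estimate,
Proposition~\ref{prop:insert}: the exceptional cycle is felt only
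through its size and its number of excedances.

Several ingredients are known. The operator we use goes back to
Perelomov and Popov~\cite{PP} and was also diagonalized in~\cite{SSMH}.
Biane~\cite{Biane} and \'Sniady~\cite{Sniady} related such operators to
set partitions and their genus, and Okounkov~\cite{Okounkov} used their
high powers. The random diagrams form the Charlier ensemble of
Johansson~\cite{Johansson}. A long first row also governs the large
genus Hurwitz problem of Chapuy, Louf and Walsh~\cite{CLW}. The
commutator computation in Section~\ref{sec:insert} is modeled on
Arveson's $d$-shift~\cite{Arveson}. The exact formula of
Proposition~\ref{prop:exact} serves as a tool and we claim no novelty
for it. It is a moment computation of the kind found in~\cite{Ledoux},
and it closely parallels the count of star factorizations by Goulden and
Jackson~\cite{GJ}.

Sections~\ref{sec:prelim} and~\ref{sec:tree} introduce the parameters
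and the limit tree. Section~\ref{sec:trace} contains the trace formula,
and Section~\ref{sec:count} derives the asymptotic number of partitions
from it. Sections~\ref{sec:row} and~\ref{sec:insert} prove the key
estimate. The main theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:cor} gives its consequences, including the case where
only the genus is prescribed.

Some natural questions remain. We do not treat the boundary of the range
of $(\kappa,\theta)$, and our method does not allow the sizes of the
parts to be prescribed. We expect the distances in the map to be oforder $\log n$, but this does not follow from a local limit. The
simplicity of the limit also suggests looking for a bijective
explanation.

\section{Preliminaries}
\label{sec:prelim}

Let $\zeta_n=(1,2,\ldots,n)$ and let $z(\alpha)$ be the number of cycles
of a permutation $\alpha$. A cycle is \emph{increasing} if its elements
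increase when listed from the least one. As in~\cite{CH2}, a
\emph{partition} is a permutation all of whose cycles are increasing.
Its genus $g$ is given by
\[
n+1-2g=k+f,\qquad k=z(\alpha),\quad f=z(\alpha^{-1}\zeta_n).
\]
We write $p_g(n,k)$ for the number of partitions of $\{1,\ldots,n\}$
with genus $g$ and $k$ parts.

\begin{definition}
The \emph{map} $M(\alpha)$ has edges $1,\ldots,n$. Its black vertices
are the cycles of $\alpha$ and its white vertices are the cycles of
$\alpha^{-1}\zeta_n$, each cycle giving the order of the edges around
the vertex. The \emph{length} of the edge $i$ is the number
$x(i)\in(0,1]$ congruent to $(\alpha(i)-i)/n$ modulo $1$.
\end{definition}

The map $M(\alpha)$ has one face and genus $g$. A cycle of $\alpha$ is
increasing exactly when its lengths add up to $1$. A black leaf is a
fixed point $\alpha(i)=i$, and a white leaf is a point with
$\alpha(i)=i+1$. Deleting a leaf is an \emph{elementary reduction} in
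the sense of~\cite{CH2}, and it preserves the genus.

Our parameters are defined by means of the series
\begin{equation}
\label{eq:S}
S(u,v)=u+\log\frac{1-ve^{-u/2}}{1-ve^{u/2}}
=u+\sum_{j\geq1}\frac{2\sinh(ju/2)}{j}\,v^j .
\end{equation}

\begin{lemma}
\label{lem:param}
Let $\kappa,\varphi>0$ and $\kappa+\varphi<1$. There is a unique pair
$b,w>0$ with $b+w<1$ such that, setting
\[
a=\log\frac{1-w}{b},\qquad s=\log\frac{(1-b)(1-w)}{bw},
\]
we have
\begin{equation}
\label{eq:param}
\kappa=\frac{1-b-w}{a},\qquad \varphi=\frac{w(1-b)\,s}{a}.
\end{equation}
This pair depends continuously on $(\kappa,\varphi)$. At $u=a$,
$v=\sqrt{b(1-w)}$ we have $S=s$, and
$\Psi=\kappa\log(2\sinh(u/2))+\varphi\log S$, as a function of
$(\log u,\log v)$, has gradient $(1,\kappa)$ and a positive definite
Hessian $\Sigma$.
\end{lemma}

\begin{proof}
The coefficients of $S$ are nonnegative, with support consisting of
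$(1,0)$ and the points $(2i+1,j)$, $i\geq0$, $j\geq1$. Hence $\Psi$ has
a positive definite Hessian on the convex domain $ve^{u/2}<1$, and it
tends to infinity at the boundary. We have $2\sinh(u/2)\geq u$, and the
point $((1-\kappa)/\varphi,\kappa/\varphi)$ is interior to the convex
hull of the support. Therefore $\Psi-\log u-\kappa\log v$ is coercive.
It has a unique critical point, which depends continuously on
$(\kappa,\varphi)$.

Use $b=ve^{-u/2}$ and $w=1-ve^{u/2}$ as coordinates, so that $u=a$ and
$S=s$. Then
\[
v\,\partial_vS=\frac{1-b-w}{w(1-b)},\qquad
\partial_uS=1+\frac{1-w}{2w}+\frac{b}{2(1-b)},\qquad
\coth\frac u2=\frac{1-w+b}{1-w-b}.
\]
The equation $v\,\partial_v\Psi=\kappa$ reads
$\varphi/s=\kappa\,w(1-b)/(1-b-w)$. Given this, the equation
$u\,\partial_u\Psi=1$ reduces to $\kappa a=1-b-w$.
\end{proof}

We say that $b,w,a,s$ are \emph{attached} to $(\kappa,\varphi)$, and we
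put
\[
y_\bullet=b(1-w),\qquad y_\circ=w(1-b).
\]
Since $b+w\neq1$, the Cauchy--Schwarz inequality gives
$\sqrt{y_\bullet}+\sqrt{y_\circ}<1$.

\section{A random tree with edge lengths}
\label{sec:tree}

A \emph{geometric} variable of ratio $\rho$ takes the value $i\geq0$
with probability $(1-\rho)\rho^i$. To \emph{cut} an interval means to
divide it at the points of a Poisson process of rate $a$. An interval of
length zero yields one piece, of length zero.

\begin{definition}
\label{def:tree}
The random bicolored plane tree $\TT$ is grown from a root edge whose
length has the distribution
\begin{equation}
\label{eq:root}
w\,\delta_0+a(1-w)e^{-ax}\,1_{(0,1)}(x)\,dx+b\,\delta_1 .
\end{equation}
Each end of the root, and then each new vertex, receives further edges
independently, by a rule that depends on the length $x$ of the edge
through which the vertex was reached.
\begin{itemize}
\item[(B)] At a black vertex with $x<1$, cut an interval of length
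$1-x$. The lengths of the pieces, in order, are the lengths of the
\emph{main} edges. If $x=1$ there are no main edges. Then insert into
each corner a geometric number, of ratio $w$, of \emph{side} edges of
length $0$.
\item[(W)] At a white vertex with $x>0$, choose a geometric $m$ of ratio
$1-w$ and cut an interval of length $1-x+m$. The fractional parts of the
lengths of the pieces are the lengths of the main edges. If $x=0$ there
are no main edges. Then insert into each corner a geometric number, of
ratio $b$, of side edges of length $1$.
\end{itemize}
\end{definition}

Every main edge leads to an infinite branch. A side edge leads to a
branching process without main edges, which is finite because
$wb<(1-w)(1-b)$. A given finite branch with $n_\bullet$ black and
$n_\circ$ white vertices has probability
\begin{equation}
\label{eq:finite}
y_\bullet^{n_\bullet}y_\circ^{n_\circ}/w\quad\text{or}\quad
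y_\bullet^{n_\bullet}y_\circ^{n_\circ}/b,
\end{equation}
according to whether it starts with a white or a black vertex. Thus an
edge has length in $(0,1)$ exactly when both of its sides are infinite.
Given a root length $x\in(0,1)$, the mean numbers of main edges at the
two ends of the root are $1+a(1-x)$ and $1+a(1-x)+a(1-w)/w$. Conditionally
on $x\in(0,1)$, these two numbers are therefore positively correlated,
whereas in a Galton--Watson tree they would be independent.

The lengths add up to $1$ at each black vertex and to an integer at each
white vertex. So we may give every edge a \emph{position}
$\xi(e)\in\mathbb R/\mathbb Z$ as follows. The position $U$ of the root
is uniform and independent of $\TT$. If $e'$ follows $e$ around a black
vertex then $\xi(e')=\xi(e)+x(e)$, and if $e'$ follows $e$ around a
white vertex then $\xi(e')=\xi(e)-x(e')$.

\begin{definition}
A \emph{pattern} $\Pi$ is a finite bicolored plane tree with $j\geq1$
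dangling edges, called \emph{legs}, attached to black vertices. One edge
or leg is marked as the root. The pattern has \emph{depth} $2r$ if every
leg is attached at distance $2r$ from the black end of the root.
\end{definition}

Let $\Pi$ have $n_\bullet$ black vertices, $n_\circ$ white vertices and
$e=n_\bullet+n_\circ-1$ inner edges. Let $\alpha_\Pi$ and $\beta_\Pi$ be
the rotations around its black and its white vertices. The
\emph{successor} of an inner edge is its image under
$\alpha_\Pi\beta_\Pi$. Succession divides the edges and legs into $j$
\emph{chains}, each ending in a leg. We number them cyclically, so that
$\alpha_\Pi$ sends the leg of chain $h$ to the first element of chain
$h+1$.

Give the chains distinct positions $\xi=(\xi_1,\ldots,\xi_j)$ in
$\mathbb R/\mathbb Z$. An edge or leg in chain $h$ whose image under
$\alpha_\Pi$ lies in chain $h'\neq h$ gets the length in $(0,1)$
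congruent to $\xi_{h'}-\xi_h$. If $h'=h$ it gets length $0$ when the
image comes later in the chain, and length $1$ otherwise. We call $\xi$
\emph{admissible} if the lengths add up to $1$ at every black vertex.
The lengths of the legs add up to an integer, denoted by $\omega(\xi)$.
Both admissibility and $\omega$ depend only on the cyclic order of the
positions.

Let $\TT_r$ be the pattern formed by the vertices of $\TT$ within
distance $2r$ of the black end of the root, together with the finite
branches attached to them. The edges leading to the remaining infinite
branches are its legs. Positions are constant along its chains.

\begin{lemma}
\label{lem:density}
Let $\Pi$ be a pattern of depth $2r$. The probability that $\TT_r=\Pi$,
with the positions of the chains in $d\xi$, is
\begin{equation}
\label{eq:density}
a^{j-1}\,y_\bullet^{n_\bullet}y_\circ^{n_\circ}\,(1-w)^{j-\omega(\xi)}\,d\xi
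\end{equation}
for admissible $\xi$, and zero otherwise.
\end{lemma}

\begin{proof}
Put $W(x)=a(1-w)^{1-x}$ and $B(x)=ab^x$, and recall that
$e^{-a}=b/(1-w)$. Under rule (B), a given arrangement of $i$ side edges
and $j'\geq1$ main edges of lengths $x_h$ has density
\[
a^{j'-1}e^{-a(1-x)}(1-w)^{j'+1}w^i
=\frac{y_\bullet\,w^i\prod_hW(x_h)}{B(x)} .
\]
Under rule (W) the pieces have lengths $x_h+m_h$ with integers
$m_h\geq0$, and these determine $m$. With
$L=\sum_h(x_h+m_h)=1-x+m$, the density is
\[
\sum_{m_1,\ldots,m_{j'}\geq0}w(1-w)^{m}\,a^{j'-1}e^{-aL}(1-b)^{j'+1}b^i
=\frac{y_\circ\,b^i\prod_hB(x_h)}{W(x)} .
\]
The density in \eqref{eq:root} is $W(x)B(x)/a$, and the two atoms are
$wB(0)/a$ and $bW(1)/a$. Multiply these factors and those in
\eqref{eq:finite} over the pattern. Everything cancels except
$a^{-1}y_\bullet^{n_\bullet}y_\circ^{n_\circ}$ and one factor $W(x_h)$
for each leg, and this product is the coefficient in \eqref{eq:density}.

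It remains to identify the reference measure. The root creates one chain
at $U$, and a second one at $U+x$ if $0<x<1$. A vertex with $j'$ main
edges creates $j'-1$ further chains, whose positions are its cut points
modulo $1$, up to a translation and a sign. So the reference measure is
$d\xi$.
\end{proof}

\section{Partitions and representations of the unitary group}
\label{sec:trace}

For $t>0$ and a positive integer $N$ put $Z_0=N$ and
\[
Z_n=Z_n(t,N)=\sum_\alpha t^{z(\alpha)}N^{z(\alpha^{-1}\zeta_n)},
\]
the sum being over all partitions of $\{1,\ldots,n\}$. More generally,
let $\tau$ be a permutation of a subset $I$ of $\{1,\ldots,n\}$. We
write $Z_n(\tau)$ for the sum of
$t^{z(\alpha)-z(\tau)}N^{z(\alpha^{-1}\zeta_n)}$ over the permutations
$\alpha$ that agree with $\tau$ on $I$ and whose other cycles are
increasing.

Let $V=\mathbb C^N$, let $\bar V$ be its dual, and let $e_{rr'}$ denote
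the matrix units on either space. For a unitary representation $M$ of
$U(N)$, let $E_{rr'}$ be the action of $e_{rr'}\in\mathfrak{gl}_N$ on
$M$, and set
\[
H=\sum_{r,r'}e_{rr'}\otimes E_{rr'}\qquad\text{on }\bar V\otimes M .
\]
Let $V_\lambda$ be the irreducible representation of highest weight
$\lambda$, and put $\ell_i=\lambda_i+N-i$. The space
$\bar V\otimes V_\lambda$ is the orthogonal sum of the
$V_{\lambda-\epsilon_i}$ for which $\lambda-\epsilon_i$ is dominant. The
operator $2H$ is the sum of the quadratic Casimir operators of the two
factors minus that of the product. The Casimir eigenvalue on $V_\nu$ is
$\sum_i\nu_i(\nu_i+N+1-2i)$, so $H$ acts on $V_{\lambda-\epsilon_i}$ as
the scalar $\ell_i$. By Weyl's dimension formula,
\begin{equation}
\label{eq:di}
d_i:=\frac{\dim V_{\lambda-\epsilon_i}}{\dim V_\lambda}
=\prod_{j\neq i}\Bigl(1-\frac1{\ell_i-\ell_j}\Bigr),
\end{equation}
where $d_i=0$ if the summand is absent. Thus $d_i\geq0$ and
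$\sum_id_i=N$.

Throughout the paper, $\EE$ applied to a function of $\lambda$ refers to
the probability distribution
\[
e^{-tN}\,\frac{t^{|\lambda|}}{|\lambda|!}\,
\operatorname{syt}(\lambda)\dim V_\lambda
\]
on Young diagrams with at most $N$ rows. Here
$\operatorname{syt}(\lambda)$ counts standard tableaux.

\begin{proposition}
\label{prop:trace}
We have
\[
Z_n(\tau)=\EE\,\frac1{\dim V_\lambda}
\sum_{r:\,I\to\{1,\ldots,N\}}\Tr_{\bar V\otimes V_\lambda}(X_1\cdots X_n),
\]
where $X_i=H$ for $i\notin I$ and $X_i=e_{r(i)\,r(\tau(i))}\otimes1$ for
$i\in I$. In particular $Z_n=\EE\sum_id_i\ell_i^n$.
\end{proposition}

\begin{proof}
First compute the sum of traces with $V^{\otimes m}$ in place of
$V_\lambda$. Each $E_{rr'}$ is then a sum of $m$ matrix units, one on
each tensor factor. Choosing a factor for every $i\notin I$ defines a
partition of the complement of $I$, and a partition with $k$ parts
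arises $m(m-1)\cdots(m-k+1)$ times. Let $\alpha$ be this partition
together with $\tau$. Expand the trace over $\bar V$, the $i$th operator
carrying the indices $r_{i-1},r_i$, where $r_0=r_n$. The traces over the
chosen factors, and the summation over $r$, impose exactly the equations
$r_i=r_{\alpha(i)-1}$ for all $i$. These have
$N^{z(\alpha^{-1}\zeta_n)}$ solutions. The unused factors contribute
$N^{m-k}$.

Now multiply by $e^{-tN}t^m/m!$ and sum over $m$. Each $\alpha$ receives
the weight $t^kN^{z(\alpha^{-1}\zeta_n)}$. On the other hand,
$V^{\otimes m}$ contains $V_\lambda$ with multiplicity
$\operatorname{syt}(\lambda)$ for each $\lambda$ of size $m$.
\end{proof}

By the dimension formulas of Frobenius and Weyl, the probability of
$\lambda$ is proportional to
$\prod_{i<j}(\ell_i-\ell_j)^2\prod_it^{\ell_i}/\ell_i!$. This is the
Charlier ensemble~\cite{Johansson}, and we call the $\ell_i$ its
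\emph{particles}. Let $X$ be a Poisson variable of mean $t$, and let
$P_j$ be the orthonormal polynomials for its distribution. They satisfy
\begin{gather}
\label{eq:charlier}
\sum_{j\geq0}\sqrt{t^j/j!}\;P_j(x)\sigma^j=e^{-t\sigma}(1+\sigma)^x,\\
\label{eq:jacobi}
xP_j=\sqrt{t(j+1)}\,P_{j+1}+(t+j)P_j+\sqrt{tj}\,P_{j-1}.
\end{gather}
The particles form the determinantal process whose kernel is the
projection onto the span of $P_0,\ldots,P_{N-1}$.

\section{Counting partitions of a large genus}
\label{sec:count}

Let
\[
\Xi(u,q)=\frac{(e^u-1)(1-q)}{1-qe^u}
=e^u-1+\frac{q(e^u-1)^2}{1-qe^u}.
\]

\begin{proposition}
\label{prop:exact}
We have
\begin{equation}
\label{eq:gf}
\sum_{N\geq1}\sum_{n\geq0}Z_{n+1}(t,N)\,q^N\frac{u^n}{n!}
=\frac{t\,qe^u}{(1-qe^u)^2}\,e^{t\,\Xi(u,q)},
\end{equation}
and, with $f=n+1-k-2g$,
\begin{equation}
\label{eq:exact}
p_g(n,k)=\frac{(n-1)!}{(k-1)!\,f!}\,[u^{n-1}v^k]\,
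\bigl(2\sinh(u/2)\bigr)^{k-2}S(u,v)^f .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:di}, $d_i$ is a quotient of two Vandermonde determinants,
each of which is proportional to a determinant of the $P_j$. Expanding
the determinants in $\EE\sum_id_i\ell_i^{n+1}$ and using orthonormality
gives
\[
Z_{n+1}=\sum_{j<N}\EE\bigl[X^{n+1}P_j(X)P_j(X-1)\bigr]
=t\sum_{j<N}\EE\bigl[(X+1)^nP_j(X+1)P_j(X)\bigr].
\]
Put $A=t(e^u-1)$. By \eqref{eq:charlier},
$\EE[e^{u(X+1)}P_j(X+1)P_j(X)]$ is $j!/t^j$ times the coefficient of
$(\sigma\sigma')^j$ in
\[
e^u(1+\sigma)\exp\bigl(A(1+\sigma+\sigma')+te^u\sigma\sigma'\bigr).
\]
Multiplying by $q^j$ and summing over $j$ amounts to averaging this
function over a centered complex Gaussian $\sigma=\overline{\sigma'}$ of
variance $q/t$. With $\nu=q/(t(1-qe^u))$, the average is
\[
\frac{e^u}{1-qe^u}(1+A\nu)\,e^{A(1+A\nu)},\qquad\text{where}\quad
1+A\nu=\frac{1-q}{1-qe^u}.
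\]
Summing over $N>j$ contributes the factor $q/(1-q)$, and \eqref{eq:gf}
follows.

Fix a small $u\neq0$. The coefficient of $t^k$ in \eqref{eq:gf} is a
rational function of $q$ that vanishes at infinity and has its only pole
at $q=e^{-u}$. Writing $q=e^{-\sigma}$, its coefficient of $q^N$ is
\[
\operatorname*{Res}_{\sigma=u}\;
e^{N\sigma}\frac{e^{u-\sigma}}{(1-e^{u-\sigma})^2}\,
\frac{\Xi^{k-1}}{(k-1)!}\,d\sigma .
\]
We have $1/\Xi=1/(e^u-1)-1/(e^\sigma-1)$. In the local coordinate
$v=2\sinh(u/2)/\Xi$ this gives $\sigma=S(u,v)$ and
\[
\frac{e^{u-\sigma}\,d\sigma}{(1-e^{u-\sigma})^2}
=\frac{dv}{2\sinh(u/2)\,v^2}.
\]
So the residue is $(2\sinh(u/2))^{k-2}[v^k]e^{NS}/(k-1)!$. Each
coefficient in $u$ is a polynomial in $N$, and taking the coefficient of
$N^f$ gives \eqref{eq:exact}.
\end{proof}

For instance, \eqref{eq:exact} gives
$p_2(8,4)=840\,[u^7](\cosh u-1)\sinh2u=161$, in agreement with the table
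in~\cite{CH2}.

From here until the end of Section~\ref{sec:main} we let $n\to\infty$,
where $k/n$ and $f/n$ converge to positive limits whose sum is less than
$1$, and $2g=n+1-k-f$ is even. Unless stated otherwise, $b,w,a,s$ and
$\Sigma$ are attached to $(k/n,f/n)$. They converge. The letters $c,C$
denote positive constants independent of $n$. We abbreviate
\[
\Xi_0=\Xi(a,e^{-s})=\frac{1-b-w}{b(1-w)} .
\]

\begin{theorem}
\label{thm:asymp}
We have
\[
p_g(n,k)\sim\frac{(n-1)!}{(k-1)!\,f!}\cdot\frac{\Xi_0^k\,s^f}{a^{n-1}}
\cdot\frac{b(1-w)}{(1-b-w)^2\,\pi n\sqrt{\det\Sigma}} .
\]
Moreover $p_g(n-i,k)/p_g(n,k)\sim y_\circ^{\,i}$ for every fixed $i$.
\end{theorem}

\begin{proof}
Normalize the series $2\sinh(u/2)$ and $S$ at $u=a$,
$v=\sqrt{b(1-w)}$, so that they become probability generating functions.
The coefficient in \eqref{eq:exact} is then expressed through the
probability that a sum of $k-2+f$ independent lattice vectors equals
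$(n-1,k)$. By Lemma~\ref{lem:param} the sum has mean $(n,k)+O(1)$ and
covariance $n\Sigma+O(1)$. The differences of the support of $S$
generate $2\mathbb Z\times\mathbb Z$, and the target lies in the correct
coset because $2g$ is even. The summands have two distributions, which
range over a compact family with exponential moments. The local central
limit theorem shows that the probability is asymptotic to
$2/(2\pi n\sqrt{\det\Sigma})$. Since $2\sinh(a/2)/v=\Xi_0$, the first
statement follows. The same normalization applies when $n$ and $f$ are
both decreased by $i$. The resulting ratio is asymptotic to
$(fa/(ns))^i=y_\circ^i$.
\end{proof}

We now fix the weights
\begin{equation}
\label{eq:weights}
\ell=n/a,\qquad t=y_\bullet\ell,\qquad N=\lfloor y_\circ\ell\rfloor .
\end{equation}
By \eqref{eq:param}, $t\,\Xi_0=k$ and $Ns=f+O(1)$. Let $\mathbf P$ be
the distribution on all partitions of $\{1,\ldots,n\}$ that gives
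$\alpha$ the probability $t^{z(\alpha)}N^{z(\alpha^{-1}\zeta_n)}/Z_n$,
and let $\mathbf E$ be its expectation. Conditioned on the genus and the
number of parts, $\mathbf P$ is uniform.

\begin{lemma}
\label{lem:gibbs}
The $\mathbf P$-probability of having genus $g$ and $k$ parts is at
least $c/n$. For $|h|\leq n/2$ and $|\eta|\leq1$ we have
\begin{equation}
\label{eq:chernoff}
Z_{n+h}\leq Cn\,\ell^he^{2h^2/n}Z_n,\qquad
Z_n(te^\eta,N)\leq Cn\,e^{k(e^\eta-1)}Z_n .
\end{equation}
\end{lemma}

\begin{proof}
The series $\Xi$ has nonnegative coefficients and contains the monomials
$u$ and $u^2q$. Normalize $\exp(te^\eta\Xi)$ at $(a,e^{-s})$. It becomes
the generating function of a sum of independent Poisson multiples of
lattice vectors. Two of these have linearly independent directions and
means of order $n$, so every value of the sum has probability at most
$C/n$. The remaining factor in \eqref{eq:gf} has nonnegative
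coefficients and converges at $(a,e^{-s})$, because $s>a$. Hence
\[
Z_m(te^\eta,N)\leq C\,(m-1)!\,a^{1-m}e^{f+ke^\eta}\qquad(m\geq1).
\]
By Theorem~\ref{thm:asymp} and Stirling's formula,
\[
Z_n\geq p_g(n,k)\,t^kN^f\geq\frac cn\,(n-1)!\,a^{1-n}e^{f+k}.
\]
All the claims follow by comparing these bounds and using
$(n+h-1)!/(n-1)!\leq n^he^{2h^2/n}$.
\end{proof}

\section{The first row}
\label{sec:row}

Put $L_0=(\sqrt t+\sqrt N)^2$. The ratio $\ell/L_0$ converges to a limit
greater than $1$. We show that the diagrams which dominate $Z_n$ have
one particle near $\ell$, while no other particle is much beyond $L_0$.

\begin{proposition}
\label{prop:row}
There are a constant $\eta>0$ and numbers $\hat d=1-w+o(1)$ with the
following property. Let $L=(1+\eta)L_0$, and let $\GG$ be the set of
diagrams with
\[
|\ell_1-\ell|\leq n^{2/3},\qquad \ell_2\leq L,\qquad
|d_1-\hat d|\leq Cn^{-1/3}.
\]
Then $(1+\eta)^2L<\ell$ for large $n$, and
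$\EE[\ell_1^n;\,\lambda\notin\GG]\leq e^{-cn^{1/3}}Z_n$.
\end{proposition}

\begin{proof}
Noncrossing partitions are counted by the Narayana numbers, so they
alone give $Z_m\geq L_0^me^{-o(n)}$ for $n/2\leq m\leq n$. Combine this
with \eqref{eq:chernoff} for $h=-\lfloor\varepsilon n\rfloor$ and a
small $\varepsilon>0$. We obtain $Z_n\geq e^{cn}L_0^n$. We may therefore
choose $\eta$ so that $(1+\eta)^2L<\ell$ and
\begin{equation}
\label{eq:lowZ}
\bigl((1+\eta)L\bigr)^n\leq e^{-cn}Z_n .
\end{equation}

Let $\rho(x)$ be the probability that there is a particle at $x$. By
\eqref{eq:jacobi},
\begin{equation}
\label{eq:mom}
\sum_xx^m\rho(x)=\sum_{j<N}\EE[X^mP_j(X)^2]
\leq N\bigl(\sqrt t+\sqrt{N+m}\bigr)^{2m}.
\end{equation}
Taking for $m$ a small multiple of $n$ gives
$\sum_{x>L}\rho(x)\leq e^{-cn}$. Define
\[
F(x)=\frac{\ell-L}{\ell-\min(x,L)}\in(0,1],\qquad
\hat d=\exp\Bigl(-\frac1{\ell-L}\sum_xF(x)\rho(x)\Bigr).
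\]
Call a set of particles \emph{regular} if all of them are at most $L$
and the sum of $F$ over them is within $n^{2/3}$ of $\sum_xF(x)\rho(x)$.

Condition on a particle at $x$. The other particles form the
determinantal process of the projection $K_x$ onto the polynomials of
degree less than $N$ that vanish at $x$. Their density $\rho_x$
satisfies $\rho_x\leq\rho$ and $\sum(\rho-\rho_x)=1$. For real
$\vartheta$, the expectation of $\exp(\vartheta\sum F)$ is the
determinant of $K_xe^{\vartheta F}K_x$ on the range of $K_x$. By the
inequality of arithmetic and geometric means, it is at most
\[
\Bigl(\frac1{N-1}\sum_{x'}\rho_x(x')e^{\vartheta F(x')}\Bigr)^{N-1}.
\]
This is the same expectation for $N-1$ independent points, so
Hoeffding's bound applies. Thus the other particles are regular except
with probability $e^{-cn^{1/3}}$, uniformly in $x$. The same argument
applies to all $N$ particles without conditioning.

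Let $M=\sum_xx^n\rho(x)$. We bound $\EE\,\ell_1^n$ on three sets of
diagrams.
\begin{itemize}
\item The diagrams for which $\ell_2,\ldots,\ell_N$ is not regular
contribute at most $e^{-cn^{1/3}}M$.
\item The diagrams with $\ell_1\leq(1+\eta)L$ contribute at most
$e^{-cn}Z_n$, by \eqref{eq:lowZ}.
\item All other diagrams have $d_1\geq c$ by \eqref{eq:di}, so they
contribute at most $CZ_n$. Those among them with
$|\ell_1-\ell|>n^{2/3}$ contribute at most
\[
C\bigl(Z_{n+h}(\ell+n^{2/3})^{-h}+Z_{n-h}(\ell-n^{2/3})^{h}\bigr).
\]
When $h$ is a small multiple of $n^{2/3}$, this is at most
$e^{-cn^{1/3}}Z_n$ by \eqref{eq:chernoff}.
\end{itemize}
Since $M\leq N\,\EE\,\ell_1^n$, these bounds give $M\leq CNZ_n$. Finally,
if $\ell_2,\ldots,\ell_N$ is regular and $|\ell_1-\ell|\leq n^{2/3}$,
then
\[
\log d_1=-\sum_{i\geq2}\frac1{\ell-\ell_i}+O(n^{-1/3})
=\log\hat d+O(n^{-1/3}).
\]
This proves the estimate.

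It remains to identify $\hat d$. Partial fractions and \eqref{eq:di}
give
\[
1-\prod_i\Bigl(1-\frac1{\ell-\ell_i}\Bigr)=\sum_i\frac{d_i}{\ell-\ell_i}.
\]
When the set of all $N$ particles is regular, the left side is
$1-\hat d+o(1)$. The right side is then
$\sum_{m<m_0}\ell^{-m-1}\sum_id_i\ell_i^m+O((L/\ell)^{m_0})$ for every
fixed $m_0$. Take expectations. The irregular event is negligible by
\eqref{eq:mom} and the Cauchy--Schwarz inequality, so
\[
1-\hat d=\sum_{m<m_0}\frac{Z_m}{\ell^{m+1}}+O((L/\ell)^{m_0})+o(1).
\]
For fixed $m$, only partitions of genus zero contribute to the limit of
$Z_m/\ell^{m+1}$. Their maps are the plane trees with $m$ edges rooted
at a white corner, and each has weight
$y_\bullet^{n_\bullet}y_\circ^{n_\circ}$. By \eqref{eq:finite} these
weights, summed over all $m$, add up to $w$. Letting $m_0\to\infty$
gives $\hat d=1-w+o(1)$.
\end{proof}

Let $\langle\,\cdot\,\rangle$ denote the average over $\lambda\in\GG$,
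with the probability of $\lambda$ reweighted by $d_1\ell_1^n$.
Propositions~\ref{prop:trace} and~\ref{prop:row} and \eqref{eq:lowZ}
give
\begin{equation}
\label{eq:norm}
Z_n=\bigl(1+O(e^{-cn^{1/3}})\bigr)\,\EE[d_1\ell_1^n;\,\lambda\in\GG].
\end{equation}

\section{Inserting cycles that are not increasing}
\label{sec:insert}

Let $\exc(\tau)$ be the number of points $i$ with $\tau(i)>i$. For
$\lambda\in\GG$, let $Q$ be the orthogonal projection of
$\bar V\otimes V_\lambda$ onto $V_{\lambda-\epsilon_1}$.

\begin{lemma}
\label{lem:boson}
Fix a permutation $\tau$ of $\{1,\ldots,j\}$. Uniformly for
$\lambda\in\GG$,
\[
\Re\,\frac1{\dim V_\lambda}\sum_r\Tr\prod_{i=1}^j
\bigl(e_{r(i)\,r(\tau(i))}\otimes1\bigr)Q
=d_1^{\,1+\exc(\tau)}+O(1/n).
\]
\end{lemma}

\begin{proof}
We use the weights $\nu=\lambda+p\epsilon_1$, where $|p|$ is bounded in
terms of $j$. Let $d(\nu)=\dim V_{\nu-\epsilon_1}/\dim V_\nu$. Since
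$\ell_1-\ell_2\geq cn$, formula \eqref{eq:di} gives
$d(\nu)=d_1+O(1/n)$, and $d_1\geq c$.

Choose an equivariant isometry
$\mathbf A:V_{\nu-\epsilon_1}\to\bar V\otimes V_\nu$ for each $\nu$, and
denote its components by $A_r:V_{\nu-\epsilon_1}\to V_\nu$. Then
\begin{equation}
\label{eq:Arel}
\sum_rA_r^*A_r=1,\qquad \sum_rA_rA_r^*=d(\nu)\ \text{ on }V_\nu,\qquad
A_rA_{r'}=A_{r'}A_r .
\end{equation}
The second sum is a partial trace of $\mathbf A\mathbf A^*$, so it is a
scalar by Schur's lemma, and its trace determines it. The third identity
holds because $e_r\otimes e_{r'}\otimes x\mapsto A_rA_{r'}x$ is
equivariant, while $\Lambda^2V\otimes V_\nu$ has no vector of weight
$\nu+2\epsilon_1$.

For $x\in V_\nu$, the relations \eqref{eq:Arel} give
\[
\sum_{r,r'}\|A_{r'}^*A_rx\|^2=d(\nu+\epsilon_1)\|x\|^2,\qquad
\sum_{r,r'}\|A_rA_{r'}^*x\|^2=d(\nu)\|x\|^2,
\]
and, since the adjoints commute,
\[
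\sum_{r,r'}\langle A_{r'}^*A_rx,\,A_rA_{r'}^*x\rangle
=\sum_{r,r'}\langle A_{r'}^*A_r^*A_rx,\,A_{r'}^*x\rangle=d(\nu)\|x\|^2 .
\]
Therefore
\begin{equation}
\label{eq:comm}
\sum_{r,r'}\|(A_{r'}^*A_r-A_rA_{r'}^*)x\|^2
=\bigl(d(\nu+\epsilon_1)-d(\nu)\bigr)\|x\|^2=O(1/n)\,\|x\|^2 .
\end{equation}
Let $\mathbf B:V_\nu\to V\otimes V_{\nu-\epsilon_1}$ be the equivariant
isometry with components $d(\nu)^{-1/2}A_r^*$. Each of $\mathbf A$ and
$\mathbf B$ creates a new tensor factor. By \eqref{eq:Arel} and
\eqref{eq:comm}, exchanging two consecutive applications of these
isometries, together with the factors they create, changes their
composition by $O(n^{-1/2})$ in operator norm.

We have $Q=\mathbf A\mathbf A^*$ and
$\mathbf A^*(e_{rr'}\otimes1)\mathbf A=A_r^*A_{r'}$. So the normalized
sum of traces in the statement is $d_1\Lambda$, where $\Lambda$ is the
scalar
\[
\Lambda=\sum_r\prod_{i=1}^jA_{r(i)}^*A_{r(\tau(i))}
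\qquad\text{on }V_{\lambda-\epsilon_1}.
\]
Read this product from right to left. Every index appears twice. At its
first appearance we store it in a new tensor factor, and at the second
we remove that factor. If $\tau(i)\leq i$, the index $r(\tau(i))$ is
stored by $\mathbf A$ and removed by $\mathbf A^*$. If $\tau(i)>i$, it is
stored by $\mathbf B$ and removed by $\mathbf B^*$, each multiplied by a
scalar $\sqrt{d(\nu)}$. Hence
$\Lambda=(d_1^{\exc(\tau)}+O(1/n))\Lambda'$, where $\Lambda'$ is the
composition of these $2j$ isometries and adjoints.

Apply this composition to a unit vector. By induction, after each step
the current vector is within $O(n^{-1/2})$ of the vector obtained by
applying only the isometries of the currently stored indices, in any
order. Indeed, before removing an index we may move its isometry to the
last place, where its adjoint cancels it. This also shows that the
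vector is within $O(n^{-1/2})$ of the range of that isometry, so the
removal decreases its squared norm by only $O(1/n)$. At the end,
$|\Lambda'-1|^2=O(1/n)$ and $|\Lambda'|^2=1-O(1/n)$. Thus
$2\Re\Lambda'=1+|\Lambda'|^2-|\Lambda'-1|^2=2-O(1/n)$.
\end{proof}

\begin{proposition}
\label{prop:insert}
Fix $e\geq0$ and $j\geq1$. Let $\tau$ be a permutation of a set of $j$
points of $\{1,\ldots,n-e\}$ whose cyclic distances from each other are
at least $n^{1/4}$. Then, uniformly in $\tau$,
\[
\frac{Z_{n-e}(\tau)}{Z_n}
=\bigl\langle\ell_1^{-e-j}\,d_1^{\exc(\tau)}\bigr\rangle+O(n^{-e-j-1}).
\]
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:trace} the matrix units are cyclically
separated by powers $H^{m}$ with $m\geq n^{1/4}-1$. Since
$\|H\|\leq\ell_1$, a diagram contributes at most $N^{j+1}\ell_1^n$ in
absolute value. So the diagrams outside $\GG$ are negligible by
Proposition~\ref{prop:row}. For $\lambda\in\GG$ we have
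$\|H^m-\ell_1^mQ\|\leq L^m\leq e^{-cm}\ell_1^m$. Replacing each $H^m$ by
$\ell_1^mQ$ therefore costs at most $CN^{j+1}e^{-cn^{1/4}}\ell_1^n$,
which is also negligible. Since $Z_{n-e}(\tau)$ is real, the statement
follows from Lemma~\ref{lem:boson} and \eqref{eq:norm}.
\end{proof}

\section{Counting patterns in a random partition}
\label{sec:main}

An \emph{occurrence} of a pattern $\Pi$ in a permutation $\alpha$ is an
injection of the edges and legs of $\Pi$ into $\{1,\ldots,n\}$ that maps
each chain, in order, onto an interval, and carries $\alpha_\Pi$ to
$\alpha$. It then carries $\beta_\Pi$ to $\alpha^{-1}\zeta_n$. So an
occurrence is a copy of $\Pi$ in $M(\alpha)$ that includes all the edges
at each of its vertices. It is determined by the image of any one
element, and hence each point lies in a bounded number of occurrences.
If the legs are mapped to $p_1,\ldots,p_j$, the \emph{position} of the
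occurrence is $\xi=(p_1/n,\ldots,p_j/n)$.

Fix $\delta>0$ and a Lipschitz function
$F:(\mathbb R/\mathbb Z)^j\to[0,1]$ that vanishes unless $\xi$ is
admissible and its coordinates are at least $\delta$ apart. Define
\[
Y(\alpha)=\frac1n\sum_{\text{occurrences of }\Pi}F(\xi).
\]
Let $\mu$ be the integral of $F$ against the measure \eqref{eq:density},
taken with the limiting values of $b$ and $w$.

\begin{proposition}
\label{prop:variance}
We have $\mathbf EY\to\mu$, and the variance of $Y$ under $\mathbf P$ is
$O(n^{-2/3})$.
\end{proposition}

\begin{proof}
Fix the places $p_1,\ldots,p_j$ of the legs, with $F(\xi)\neq0$ and with
all $j$ intervals contained in $\{1,\ldots,n\}$. Given a partition with
this occurrence, delete the $e$ points that are inner edges. Replace the
cycles of $\alpha_\Pi$ by the single cycle $\tau=(p_1,\ldots,p_j)$, and
renumber the points. In the map, this contracts the tree to one black
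vertex. The cycles of $\alpha^{-1}\zeta_n$ formed by the inner edges
disappear, and the other cycles are unchanged.

Since $\xi$ is admissible, the cycles of $\alpha_\Pi$ are increasing
when placed at these intervals. So we have a bijection onto the
permutations counted by $Z_{n-e}(\tau)$. The cycle $\tau$ winds
$\omega(\xi)$ times around the circle, whence
$\exc(\tau)=j-\omega(\xi)$. The probability of the occurrence is
$t^{n_\bullet}N^{n_\circ}Z_{n-e}(\tau)/Z_n$. Apply
Proposition~\ref{prop:insert} and sum over the places, using
$e=n_\bullet+n_\circ-1$. The Riemann sum has an error $O(1/n)$, and we
obtain $\mathbf EY=\langle R\rangle+O(1/n)$, where
\[
R(\lambda)=\Bigl(\frac n{\ell_1}\Bigr)^{j-1}
\Bigl(\frac t{\ell_1}\Bigr)^{n_\bullet}
\Bigl(\frac N{\ell_1}\Bigr)^{n_\circ}
\int F(\xi)\,d_1^{\,j-\omega(\xi)}\,d\xi .
\]

Next consider pairs of occurrences. In any partition there are only
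$O(n^{5/4})$ pairs in which a leg of one occurrence is within cyclic
distance $2n^{1/4}$ of a leg of the other. These pairs contribute
$O(n^{-3/4})$ to $Y^2$. In every other pair the occurrences are
disjoint, and we contract both. Now $\tau$ has two cycles, whose numbers
of excedances add, and Proposition~\ref{prop:insert} applies again. The
excluded positions have volume $O(n^{-3/4})$. Hence
$\mathbf EY^2=\langle R^2\rangle+O(n^{-3/4})$.

On $\GG$ we have $\ell_1/\ell=1+O(n^{-1/3})$ and
$d_1=\hat d+O(n^{-1/3})$. So $R$ is within $O(n^{-1/3})$ of a number
independent of $\lambda$. This number tends to $\mu$ by
\eqref{eq:weights} and Proposition~\ref{prop:row}. Both claims follow.
\end{proof}

The event on which we must condition has probability of order $1/n$, so
Chebyshev's inequality alone does not suffice. We gain a factor
$\sqrt n$ from local changes that preserve the genus, in the spirit of
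the Boolean decomposition of Simion and Ullman~\cite{SU}.

\begin{proposition}
\label{prop:uniform}
If $\alpha$ is uniform among the partitions of $\{1,\ldots,n\}$ with
genus $g$ and $k$ parts, then $Y(\alpha)\to\mu$ in probability.
\end{proposition}

\begin{proof}
Call a point $4i<n$ a \emph{switch} if $4i-1$ and $4i+1$ lie in the same
part, and $4i$ either lies in that part or is a singleton. Toggling a
switch between these two states does not change the set of switches. It
preserves the genus, since deleting $4i$ is an elementary reduction in
both states. It changes $\alpha$ at two points, and so it changes $Y$ by
$O(1/n)$. Toggling divides the partitions into classes. Under
$\mathbf P$, within a class, the switches are singletons independently,
each with probability $t/(t+N)$.

Under the uniform distribution, the points $4i-1,4i,4i+1$ lie in one
part with probability $p_g(n-2,k)/p_g(n,k)$. This happens for two given
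values of $i$ with probability $p_g(n-4,k)/p_g(n,k)$. By
Theorem~\ref{thm:asymp} and Chebyshev's inequality, there are at least
$cn$ switches with probability $1-o(1)$.

Consider a class of genus $g$ with at least $cn$ switches, in which the
partitions with $k$ parts are those with $i_0$ singleton switches. A
uniform set of $i_0$ switches and a uniform set of $i$ switches can be
coupled so that one contains the other. If $|i-i_0|\leq\sqrt n$, the two
values of $Y$ then differ by $O(n^{-1/2})$. Fix $\varepsilon>0$. For
large $n$, the proportion of partitions with $|Y-\mu|>\varepsilon$ at
level $i$ is thus at least the proportion with $|Y-\mu|>2\varepsilon$ at
level $i_0$.

The binomial probability of the levels with $|i-i_0|\leq\sqrt n$ is at
least $c\sqrt n$ times that of level $i_0$. Indeed, binomial
probabilities increase towards the mode, and they are all comparable
within $2\sqrt n$ of it. Summing over the classes gives
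\begin{multline*}
\mathbf P\bigl(|Y-\mu|>2\varepsilon,\ \text{genus }g,\ k\text{ parts, at
least }cn\text{ switches}\bigr)\\
\leq Cn^{-1/2}\,\mathbf P(|Y-\mu|>\varepsilon)=O(n^{-7/6}),
\end{multline*}
by Proposition~\ref{prop:variance}. By Lemma~\ref{lem:gibbs}, the
corresponding conditional probability is $O(n^{-1/6})$.
\end{proof}

Let $B_r(\alpha,i)$ be the ball of radius $r\geq1$ around the black end
of the edge $i$ in $M(\alpha)$. We regard it as a bicolored map with
edge lengths, rooted at $i$. Define $B_r(\TT)$ in the same way. Two
balls are close if they have the same underlying rooted map and their
lengths are close. We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $\alpha_n$ be uniform among the partitions of $\{1,\ldots,n\}$ with
genus $g_n$ and $k_n$ parts, where
\[
k_n/n\to\kappa>0,\qquad g_n/n\to\theta>0,\qquad \kappa+2\theta<1 .
\]
Let $\TT$ be the tree of Definition~\ref{def:tree}, with the parameters
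attached to $(\kappa,1-\kappa-2\theta)$, and let $U$ be an independent
uniform point of $\mathbb R/\mathbb Z$. For every $r\geq1$ and every
bounded continuous function $G$,
\[
\frac1n\sum_{i=1}^nG\bigl(i/n,\,B_r(\alpha_n,i)\bigr)\longrightarrow
\EE\,G\bigl(U,\,B_r(\TT)\bigr)\qquad\text{in probability.}
\]
In particular, $M(\alpha_n)$, rooted at a uniform edge, converges
locally in distribution to $\TT$.
\end{theorem}

\begin{proof}
It suffices to treat the radius $2r$ and Lipschitz functions $G$ with
values in $[0,1]$. By Lemma~\ref{lem:density}, the measures
\eqref{eq:density} of all patterns of depth $2r$ have total mass $1$.
Given $\varepsilon>0$, choose finitely many of these patterns $\Pi$, a
number $\delta>0$, and functions $F_\Pi$ as above, so that the integrals
of the $F_\Pi$ add up to more than $1-\varepsilon$.

Suppose that $i$ is the root of an occurrence of $\Pi$ with
$F_\Pi(\xi)\neq0$. Then $B_{2r}(\alpha_n,i)$ is the ball of radius $2r$
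in $\Pi$. Its lengths, and the number $i/n$, are within $O(1/n)$ of
those determined by $\xi$. An edge leaving this ball has length at least
$\delta-O(1/n)$ if it is a leg. Otherwise it has length $O(1/n)$, and
the whole branch behind it belongs to $\Pi$. So for large $n$ the point
$i$ determines the occurrence among those of the chosen patterns.

Apply Proposition~\ref{prop:uniform} to the functions $F_\Pi$ and
$F_\Pi G$, where $G$ is evaluated at the position and the ball
determined by $\Pi$ and $\xi$. The first application shows that, with
probability tending to $1$, the weights $F_\Pi$ account for all but
$2\varepsilon n$ of the points. The second shows that the weighted
average of $G$ converges to a number within $\varepsilon$ of
$\EE\,G(U,B_{2r}(\TT))$. Let $\varepsilon\to0$.
\end{proof}

\section{Parts, reduced partitions and primitive partitions}
\label{sec:cor}

In the next two statements $\alpha_n$ and the parameters are those of
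Theorem~\ref{thm:main}, and all limits are in probability.

\begin{corollary}
\label{cor:parts}
The empirical distribution of the arc lengths of $\alpha_n$ converges to
\eqref{eq:root}. The proportion of parts having $m$ elements converges
to
\[
\frac1{e^a-1}\sum_{j=1}^m\frac{a^j}{j!}\binom{m-1}{j-1}(1-w)^jw^{m-j}.
\]
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, use
Lemma~\ref{lem:density} with depth $0$. Suppose that the black end of
the root has $m$ edges, of which $j$ are legs. The legs can be chosen in
$\binom mj$ ways, and the finite branches behind each of the other edges
have total weight $w$. The admissible positions have volume $1/(j-1)!$,
and $\omega=1$ on them. So the probability of this event is
\[
\binom mj\frac{a^{j-1}b\,(1-w)^jw^{m-j}}{(j-1)!}.
\]
Sum over $j$, and divide by $m$ and by $\kappa=b(e^a-1)/a$.
\end{proof}

In this formula $j$ is the number of clusters of the part. It is a
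Poisson variable of mean $a$ conditioned to be positive, and each
cluster has one element plus a geometric number of further ones, of
ratio $w$.

In~\cite{CH2} the \emph{reduced} partition of $\alpha$ is obtained by
performing elementary reductions as long as possible. Its map is the
$2$-core of $M(\alpha)$. The \emph{primitive} partition is then obtained
by removing parallel pairs of edges. This deletes two elements for each
white vertex of degree $2$ in the $2$-core.

\begin{corollary}
\label{cor:primitive}
The numbers of elements of the reduced partition and of the primitive
partition of $\alpha_n$, divided by $n$, converge respectively to
\[
1-b-w\qquad\text{and}\qquad 1-b-w-\frac{abw}{1-b}.
\]
\end{corollary}

\begin{proof}
An edge $i$ lies outside the $2$-core exactly when one of its sides is a
tree. In that case one of the cyclic intervals
$\{i+1,\ldots,\alpha(i)-1\}$ and $\{\alpha(i),\ldots,i\}$ is a union of
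parts. By Theorem~\ref{thm:main}, with probability tending to $1$, any
two of finitely many given arcs of the circle are joined by some pair
$(i,\alpha(i))$. So for fixed $\delta>0$, no interval of relative length
between $\delta/2$ and $1-\delta/2$ is a union of parts. Hence every
edge with length in $(\delta,1-\delta)$ lies in the $2$-core. These
edges form a proportion that is close to $1-b-w$ when $\delta$ is small.
On the other hand, a proportion arbitrarily close to $b+w$ of the edges
have a tree of bounded size on one side.

Thus, up to $o(n)$ exceptions, the edges of the $2$-core correspond to
the edges of $\TT$ with length in $(0,1)$. The white end of such an edge
has degree $2$ in the $2$-core when the interval in rule (W) is not cut.
The probability that the root is such an edge is
\[
\int_0^1a(1-w)e^{-ax}\sum_{m\geq0}w(1-w)^me^{-a(1-x+m)}\,dx
=\frac{abw}{1-b}.\qedhere
\]
\end{proof}

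Finally we let the number of parts vary.

\begin{corollary}
\label{cor:genus}
Let $\alpha_n$ be uniform among all partitions of $\{1,\ldots,n\}$ of
genus $g_n$, where $g_n/n\to\theta\in(0,1/2)$. Let $a>0$ be the solution
of
\[
\frac{\tanh(a/2)}{a}+\frac1{2\cosh^2(a/2)}=1-2\theta .
\]
Then $z(\alpha_n)/n\to\tanh(a/2)/a$ in probability, and
Theorem~\ref{thm:main} and Corollaries~\ref{cor:parts}
and~\ref{cor:primitive} hold with $b=w=1/(1+e^a)$.
\end{corollary}

\begin{proof}
The two terms on the left decrease from $1/2$ to $0$, so $a$ is well
defined. They are the values of $\kappa$ and $\varphi$ given by
\eqref{eq:param} for $b=w=1/(1+e^a)$. Take $k=\lfloor\kappa n\rfloor$
and choose $t,N$ by \eqref{eq:weights}. Then $t/N\to1$. By the second
bound in \eqref{eq:chernoff} and Markov's inequality,
$\mathbf P(|z(\alpha)-k|>\varepsilon n)\leq e^{-cn}$ for every fixed
$\varepsilon>0$. The genus $g_n$ has $\mathbf P$-probability at least
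$c/n$. Among the partitions of this genus, the weights are proportional
to $(t/N)^{z(\alpha)}=e^{o(n)}$. Hence $z(\alpha_n)/n\to\kappa$ under
the uniform distribution too. Now condition on the number of parts and
apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Take $a=\log3$, so that $b=w=1/4$ and $\theta\approx0.085$. A typical
partition of genus $\theta n$ has about $0.455\,n$ parts, of which about
$3n/16$ are singletons. Its reduced partition has about $n/2$ elements,
and its primitive partition has about $0.408\,n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACCR}
O.\ Angel, G.\ Chapuy, N.\ Curien and G.\ Ray,
The local limit of unicellular maps in high genus,
{\it Electron.\ Commun.\ Probab.} {\bf 18} (2013), no.\ 86.

\bibitem{Arveson}
W.\ Arveson,
Subalgebras of $C^*$-algebras III: multivariable operator theory,
{\it Acta Math.} {\bf 181} (1998), 159--228.

\bibitem{Biane}
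P.\ Biane,
Representations of symmetric groups and free probability,
{\it Adv.\ Math.} {\bf 138} (1998), 126--181.

\bibitem{BL}
T.\ Budzinski and B.\ Louf,
Local limits of uniform triangulations in high genus,
{\it Invent.\ Math.} {\bf 223} (2021), 1--47.

\bibitem{CFF}
G.\ Chapuy, V.\ F\'eray and \'E.\ Fusy,
A simple model of trees for unicellular maps,
{\it J.\ Combin.\ Theory Ser.\ A} {\bf 120} (2013), 2064--2092.

\bibitem{CLW}
G.\ Chapuy, B.\ Louf and H.\ Walsh,
Random partitions under the Plancherel--Hurwitz measure, high genus
Hurwitz numbers and maps,
{\it Ann.\ Probab.} {\bf 52} (2024).

\bibitem{CZ}
R.\ Coquereaux and J.-B.\ Zuber,
Counting partitions by genus: a compendium of results,
arXiv:2305.01100.

\bibitem{CH1}
R.\ Cori and G.\ Hetyei,
Counting genus one partitions and permutations,
{\it S\'em.\ Lothar.\ Combin.} {\bf 70} (2013), Art.\ B70e.

\bibitem{CH2}
R.\ Cori and G.\ Hetyei,
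Counting partitions of a fixed genus,
{\it Electron.\ J.\ Combin.} {\bf 25} (2018), no.\ 4, Paper 4.26.

\bibitem{GJ}
I.\ P.\ Goulden and D.\ M.\ Jackson,
Transitive powers of Young--Jucys--Murphy elements are central,
{\it J.\ Algebra} {\bf 321} (2009), 1826--1835.

\bibitem{Hock}
A.\ Hock,
Genus permutations and genus partitions,
{\it Enumer.\ Comb.\ Appl.} {\bf 5} (2025), no.\ 1, Art.\ S2R5.

\bibitem{Johansson}
K.\ Johansson,
Discrete orthogonal polynomial ensembles and the Plancherel measure,
{\it Ann.\ of Math.} {\bf 153} (2001), 259--296.

\bibitem{KK}
A.\ Kirillov and I.\ Kostov,
A matrix model for higher-genus Fuss--Catalan numbers,
arXiv:2605.24237.

\bibitem{Kreweras}
G.\ Kreweras,
Sur les partitions non crois\'ees d'un cycle,
{\it Discrete Math.} {\bf 1} (1972), 333--350.

\bibitem{Ledoux}
M.\ Ledoux,
Distributions of invariant ensembles from the classical orthogonal
polynomials: the discrete case,
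{\it Electron.\ J.\ Probab.} {\bf 10} (2005), 1116--1146.

\bibitem{Okounkov}
A.\ Okounkov,
Random matrices and random permutations,
{\it Int.\ Math.\ Res.\ Not.} (2000), no.\ 20, 1043--1095.

\bibitem{PP}
A.\ M.\ Perelomov and V.\ S.\ Popov,
Casimir operators for semisimple Lie groups,
{\it Math.\ USSR Izv.} {\bf 2} (1968), 1313--1335.

\bibitem{SU}
R.\ Simion and D.\ Ullman,
On the structure of the lattice of noncrossing partitions,
{\it Discrete Math.} {\bf 98} (1991), 193--206.

\bibitem{Sniady}
P.\ \'Sniady,
Asymptotics of characters of symmetric groups, genus expansion and free
probability,
{\it Discrete Math.} {\bf 306} (2006), 624--665.

\bibitem{SSMH}
M.\ Studzi\'nski, S.\ Strelchuk, M.\ Mozrzymas and M.\ Horodecki,
Port-based teleportation in arbitrary dimension,
{\it Sci.\ Rep.} {\bf 7} (2017), Art.\ 10871.

\bibitem{Yip}
M.\ Yip,
Genus one partitions, master's thesis, University of Waterloo, 2006.

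\bibitem{Zuber}
J.-B.\ Zuber,
Counting partitions by genus. I. Genus 0 to 2,
{\it Enumer.\ Comb.\ Appl.} {\bf 4} (2024), no.\ 2, Art.\ S2R13.

\end{thebibliography}
\end{document}
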